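\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator*{\Av}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
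\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Algebraic regularity via the similarity distance]{The algebraic regularity lemma via the similarity distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Tao's algebraic regularity lemma for asymptotic classes, in the uniform graphon form due to D\v{z}amonja and Toma\v{s}i\'c. It uses a random sample of vertices and the Cauchy--Schwarz inequality, and for CDM-classes it yields the error exponent $1/4$ directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical overview and results}
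A bipartite graph defined by a fixed formula over a finite field $\F_q$ can be cut into boundedly many definable pieces, with every pair of pieces quasirandom up to an error $O(q^{-1/4})$. This is the algebraic regularity lemma. Tao \cite{tao} proved it in large characteristic, using the \'etale fundamental group.

Pillay and Starchenko \cite{PS}, and independently Hrushovski in a letter to Tao, removed the restriction on the characteristic. Their argument combines the counting theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM} with local stability theory, and then returns to Tao's reductions. Tao \cite{tao-blog} subsequently found a spectral proof. It approximates a sixth power of the adjacency operator by discretising singular vectors, reaches the exponent $1/12$ by interpolation, and recovers $1/4$ by a further argument. D\v{z}amonja and Toma\v{s}i\'c \cite{DT} developed the spectral proof into a uniform statement for relative asymptotic classes. Chevalier and Levi \cite{CL} later gave a geometric treatment over finite fields and fields with Frobenius, which extends to hypergraphs.

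We give a simpler proof of the main result of \cite{DT}, namely Theorems~5.4 and~5.5 and Corollary~5.6 there. Informally, it reads as follows; see Theorems~\ref{reg-asymp} and~\ref{reg-cdm} and Corollary~\ref{accumul}.

\begin{quote}
\emph{Over an asymptotic class, one definable stepfunction approximates all large realisations of a given definable bipartite graph in the cut metric. These realisations therefore have only finitely many limits, each of which is a stepfunction.}
\end{quote}

\subsection{The similarity distance}
Call two vertices similar if, on average, they have nearly the same number of common neighbours with a third vertex. This notion is measured by a pseudometric $\rho$, which has two properties in every finite graph. The vertices can be covered by a number of balls of radius $\delta$ that depends only on $\delta$. Moreover, a cover by balls of radius $r$ regularises the graph with error $\sqrt r$.

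In a graph definable over $\F_q$, the function $\rho$ is within $O(q^{-1/2})$ of a function with finitely many values. So for a suitable constant $\delta$, every ball of radius $\delta$ in fact has radius $O(q^{-1/2})$. We obtain boundedly many parts and error $O(q^{-1/4})$ at once.

\subsection{Relation to earlier work}
The similarity distance is due to Lov\'asz and Szegedy \cite{LS1,LS2}, as are its compactness and the connection between its Voronoi cells and weak regularity. See also \cite[Chapters 13 and 15]{lovasz}, and Alon's packing bound presented there. Lemmas~\ref{net} and~\ref{cells} are versions of these known facts, and we prove both in full. The sampling in Lemma~\ref{net} is in the manner of Maurey's empirical method \cite{pisier} and Dudley's packing argument \cite{dudley}. The use of a gap between the values of a definable function comes from \cite{tao-blog}, and the use of tuples of vertices as a parameter space comes from \cite{DT}.

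What we believe to be new is the application of the gap to $\rho$ itself, which has the following effects.
\begin{enumerate}
\item No spectral theory, stability theory or ultraproduct is needed. The only input is the counting estimate that defines an asymptotic class.
\item Only one side of the graph has to be regularised. The steps on the other side are read off from the degrees.
\item Steps of lower dimension need no separate treatment.
\item The exponent $1/4$ of \cite{tao} comes out directly, in place of the exponent $1/12$ of \cite{DT}.
\end{enumerate}

\section{Background: Graphs and graphons}

We write $\Av_{x\in X}$ for the average over a finite set $X$, taken to be $0$ if $X$ is empty. A \emph{bipartite graph} is a triple $\Gamma=(U,V,E)$ with $U,V$ non-empty and $E\subseteq U\times V$. We identify both $\Gamma$ and $E$ with the indicator function $E(u,v)$.

\begin{definition}
For finite $U,V$, the \emph{cut norm} of $f:U\times V\to\R$ is
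$$
\norm{f}_\square=\max_{A\subseteq U,\,B\subseteq V}\Bigl|\Av_{u\in U}\Av_{v\in V}f(u,v)1_A(u)1_B(v)\Bigr|,
$$
and the \emph{cut metric} is $d_\square(f,f')=\norm{f-f'}_\square$.
\end{definition}

A \emph{graphon} is a measurable function $[0,1]^2\to[0,1]$, not necessarily symmetric. It is a \emph{stepfunction} if it is constant on the products of the parts of two finite measurable partitions of $[0,1]$. The cut norm on $[0,1]^2$ is defined as above, with integrals and measurable sets $A,B$, and it is bounded by the $L^1$ and supremum norms. The \emph{space of graphons} is obtained by taking the infimum of $d_\square$ over measure-preserving rearrangements of the two coordinates, and identifying graphons at distance zero.

A function $U\times V\to[0,1]$ becomes a stepfunction when the vertices on each side are replaced by intervals of equal length. This does not change $d_\square$: the integral over $A\times B$ is affine in the measure that $A$ or $B$ takes from any one interval, so its extrema are attained at unions of intervals.

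\section{Background: Asymptotic classes}

\subsection{Definable sets}
Fix a class $\cC$ of structures in a first-order language, and a function $\chi:\cC\to\N_{>0}$. A \emph{definable set} $\bX$ is given by a formula without parameters, and $\bX(F)$ is its set of realisations in $F\in\cC$. A definable set \emph{over} $\bS$ is one equipped with a definable map to $\bS$, whose fibre at $s\in\bS(F)$ is written $\bX_s(F)$.

A \emph{definable function} from $\bX$ to a set of numbers takes finitely many values in all, each on a definable subset of $\bX$. Arithmetic operations preserve definability. So do maxima and minima over non-empty definable fibres, because a condition such as $\max_{x\in\bX_s}\bff(x)\geq c$ is first-order in $s$.

\subsection{Counting}
The following is the version used in \cite{DT} of the notions from \cite{CDM,MS}.

\begin{definition}\label{asymp}
We call $\cC$ an \emph{asymptotic class relative to $\chi$} if each definable $\bX$ over $\bS$ admits definable functions
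$$
\bmu_\bX:\bS\to\Q_{\geq0}\cup\{\infty\},\qquad \dd_\bX:\bS\to\N\cup\{\infty\}
$$
such that, for each $\epsilon>0$, all $F$ with $\chi(F)$ large enough and all $s\in\bS(F)$,
\begin{equation}\label{count}
\Bigl||\bX_s(F)|-\bmu_\bX(s)\chi(F)^{\dd_\bX(s)}\Bigr|\leq\epsilon\,\chi(F)^{\dd_\bX(s)}.
\end{equation}
It is a \emph{CDM-class relative to $\chi$} if \eqref{count} holds for all $F$ with $\epsilon=C_\bX\chi(F)^{-1/2}$, for a constant $C_\bX$. We say that $\bX$ has \emph{finite relative dimension} if $\dd_\bX$ is finite everywhere.
\end{definition}

We use the two customary conventions, without which \eqref{count} would be vacuous. The measure $\bmu_\bX(s)$ is positive when the fibre is non-empty. The value $\infty$ is taken by $\bmu_\bX$ and $\dd_\bX$ simultaneously, and \eqref{count} then means that the fibre is infinite.

\begin{notation}
Let $f$ and $g$ be real functions on $\bX(F)$, given for every $F$ with $\chi(F)$ large. We write $f\approx g$ if, as $\chi(F)\to\infty$,
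$$
\sup_{\bX(F)}|f-g|=
\begin{cases}
o(1)&\text{when working in an asymptotic class},\\
O(\chi(F)^{-1/2})&\text{when working in a CDM-class}.
\end{cases}
$$
\end{notation}

We need Definition~\ref{asymp} only through the following standard consequence.

\begin{lemma}\label{average}
Let $\bX$ be a definable set over $\bS$ whose fibres are finite when $\chi(F)$ is large. If $f\approx\bff$ for a definable $\bff:\bX\to\Q$, then there is a definable $\bg:\bS\to\Q$ with
$$
\Av_{x\in\bX_s(F)}f(x)\approx\bg(s).
$$
\end{lemma}

\begin{proof}
Averaging is linear and does not increase the supremum norm, so we may assume that $f$ is the indicator of a definable $\bY\subseteq\bX$. Put $\bg(s)=\bmu_\bY(s)/\bmu_\bX(s)$ if $\bY_s(F)\neq\emptyset$ and $\dd_\bY(s)=\dd_\bX(s)<\infty$, and $\bg(s)=0$ otherwise.

Let $\chi(F)$ be large. If $\bY_s(F)$ is empty, the average equals $\bg(s)$. If not, both measures lie in a fixed finite set of positive numbers, and \eqref{count} gives
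$$
\frac{|\bY_s(F)|}{|\bX_s(F)|}=\Bigl(\frac{\bmu_\bY(s)}{\bmu_\bX(s)}+\theta\Bigr)\chi(F)^{\dd_\bY(s)-\dd_\bX(s)},\qquad\theta\approx0.
$$
The left side is at most $1$, so $\dd_\bY(s)\leq\dd_\bX(s)$. The ratio is thus $\bg(s)+\theta$ if the dimensions agree, and $O(\chi(F)^{-1})$ if they do not.
\end{proof}

\section{A weak regularity lemma}

In this section $(U,V,E)$ is an arbitrary finite bipartite graph. The variable $u$ ranges over $U$, and $v,v',w$ range over $V$.

\begin{definition}
The \emph{codegree} and the \emph{similarity distance} are
$$
K(v,w)=\Av_u E(u,v)E(u,w),\qquad
\rho(v,v')=\Av_w|K(v,w)-K(v',w)|.
$$
\end{definition}

\begin{lemma}\label{net}
Let $k\geq1$ be an integer and $n=2^{k+1}$. There are $v_1,\dots,v_n\in V$, not necessarily distinct, such that $\min_j\rho(v,v_j)\leq2/\sqrt k$ for every $v\in V$.
\end{lemma}

\begin{proof}
Let $X\subseteq V$ be a maximal set whose points are at pairwise distance greater than $2/\sqrt k$. It suffices to show that $|X|\leq n$. Choose $u_1,\dots,u_k\in U$ independently and uniformly at random, and put
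$$
\hat K(v,w)=\frac1k\sum_{i=1}^kE(u_i,v)E(u_i,w),\qquad
e(v)=\Av_w|\hat K(v,w)-K(v,w)|.
$$
Each $\hat K(v,w)$ has mean $K(v,w)$ and variance at most $1/(4k)$, so each $e(v)$ has mean at most $1/(2\sqrt k)$. Fix a sample for which $\Av_{v\in X}e(v)\leq1/(2\sqrt k)$. Then at least half of the $v\in X$ satisfy $e(v)\leq1/\sqrt k$.

The function $\hat K(v,\cdot)$ is determined by the $k$ bits $E(u_i,v)$. If two vertices $v,v'$ in this half have the same bits, then
$$
\rho(v,v')\leq e(v)+e(v')\leq2/\sqrt k,
$$
so $v=v'$. Hence $|X|/2\leq2^k$.
\end{proof}

\begin{lemma}\label{cells}
Let $V=V_1\amalg\dots\amalg V_n$ and $v_1,\dots,v_n\in V$, and suppose that $\rho(v,v_j)\leq r$ whenever $v\in V_j$. For $v\in V_j$, put $\bar E(u,v)=\Av_{v'\in V_j}E(u,v')$. Then
$$
d_\square(E,\bar E)\leq\sqrt r.
$$
\end{lemma}

\begin{proof}
Let $A\subseteq U$ and $B\subseteq V$. For $v\in V_j$, put $v^*=v_j$ and $g(v)=1_B(v)-|B\cap V_j|/|V_j|$. Then $|g|\leq1$, the sum of $g$ over each $V_j$ is zero, and
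$$
D:=\Av_{u,v}(E-\bar E)(u,v)1_A(u)1_B(v)=\Av_u1_A(u)\Av_vE(u,v)g(v).
$$
By the Cauchy--Schwarz inequality,
\begin{align*}
D^2\leq\Av_u\Bigl(\Av_vE(u,v)g(v)\Bigr)^2
&=\Av_{v,w}K(v,w)g(v)g(w)\\
&=\Av_{v,w}\bigl(K(v,w)-K(v^*,w)\bigr)g(v)g(w)\\
&\leq\Av_v\rho(v,v^*)\leq r.
\end{align*}
The term subtracted in the second line contributes nothing, because $K(v^*,w)$ is constant as $v$ runs over $V_j$, where $g$ sums to zero.
\end{proof}

\section{Algebraic regularity lemma}

\begin{definition}
A \emph{definable bipartite graph} $\bGamma=(\bU,\bV,\bE)$ over $\bS$ consists of definable sets $\bU$, $\bV$ over $\bS$ with non-empty fibres and a definable $\bE\subseteq\bU\times_\bS\bV$. Its realisation at $s\in\bS(F)$ is written $\bGamma_s(F)$. It has \emph{finite relative dimension} if $\bU$ and $\bV$ do.

Given $\tilde\bS$ over $\bS$, a \emph{definable stepfunction over $\tilde\bS$} is a definable function
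$$
\bW:\bU\times_\bS\bV\times_\bS\tilde\bS\to\Q\cap[0,1]
$$
for which there are finitely many definable sets $\bU_i$, $\bV_j$ over $\tilde\bS$ with the following property. For each $\tilde s\in\tilde\bS(F)$ above $s$, their fibres at $\tilde s$ partition $\bU_s(F)$ and $\bV_s(F)$ respectively, empty parts being allowed, and $\bW_{\tilde s}(F)=\bW(\cdot,\cdot,\tilde s)$ is constant on each $\bU_{i,\tilde s}(F)\times\bV_{j,\tilde s}(F)$.
\end{definition}

\begin{theorem}[Algebraic regularity for asymptotic classes]\label{reg-asymp}
Let $\cC$ be an asymptotic class relative to $\chi$, and let $\bGamma$ be a definable bipartite graph of finite relative dimension over $\bS$. There are a definable set $\tilde\bS$ over $\bS$, with $\tilde\bS(F)\to\bS(F)$ surjective for all $F$, and a definable stepfunction $\bW$ over $\tilde\bS$ with the following property. For each $\epsilon>0$ there is an $M$ such that
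$$
d_\square(\bGamma_s(F),\bW_{\tilde s}(F))\leq\epsilon
$$
whenever $\chi(F)\geq M$ and $\tilde s\in\tilde\bS(F)$ lies above $s$.
\end{theorem}

\begin{theorem}[Algebraic regularity for CDM-classes]\label{reg-cdm}
If moreover $\cC$ is a CDM-class relative to $\chi$, then $\tilde\bS$, $\bW$ and a constant $M$ can be chosen so that
$$
d_\square(\bGamma_s(F),\bW_{\tilde s}(F))\leq M\chi(F)^{-1/4}
$$
for all $F\in\cC$ and all $\tilde s\in\tilde\bS(F)$ above $s$.
\end{theorem}

\begin{proof}[Proof of both theorems]
Write $(U,V,E)=\bGamma_s(F)$, and regard the codegree $K$ and the distance $\rho$ of these graphs as functions on $\bV\times_\bS\bV$.

\medskip\noindent{\bf Step 1.} \emph{The gap.}
Lemma~\ref{average}, applied to $E(u,v)E(u,w)$, gives a definable $\bK\approx K$. Applied next to
$$
|K(v,w)-K(v',w)|\approx|\bK(v,w)-\bK(v',w)|,
$$
it gives a definable $\brho\approx\rho$, which we may take to be non-negative. Put $\eta(F)=\sup|\rho-\brho|$, so that $\eta\approx0$.

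As $\brho$ has finitely many values, there is a $\delta>0$ such that it takes no value in $(0,\delta)$. Fix an integer $k\geq16/\delta^2$, let $n=2^{k+1}$, and consider the definable function
$$
\bR(s,v_1,\dots,v_n)=\max_{v\in V}\min_{j\leq n}\brho(v,v_j),\qquad v_1,\dots,v_n\in V.
$$
Suppose that $\chi(F)$ is so large that $\eta(F)<\delta/2$. For every $s\in\bS(F)$, Lemma~\ref{net} provides a tuple at which $\bR\leq\delta/2+\eta(F)<\delta$. Since each value of $\bR$ is a value of $\brho$, we have $\bR=0$ at this tuple.

\medskip\noindent{\bf Step 2.} \emph{The stepfunction.}
Let $\tilde\bS$ consist of the tuples $\tilde s=(s,v_1,\dots,v_n)$ that minimise $\bR$ for the given $s$. This set is definable and maps onto $\bS$ in every $F$. Let $V_j=\bV_{j,\tilde s}(F)$ be the set of $v\in V$ for which $j$ is the least index minimising $\brho(v,v_j)$. These sets partition $V$ and are definable over $\tilde\bS$. By Lemma~\ref{average} there are definable functions
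$$
\be_j(u,\tilde s)\approx\Av_{v\in V_j}E(u,v),\qquad j=1,\dots,n,
$$
which we may truncate to take values in $[0,1]$. Define
$$
\bW(u,v,\tilde s)=\be_j(u,\tilde s)\qquad\text{for }v\in V_j.
$$
This is a definable stepfunction, whose steps $\bU_i$ are the finitely many level sets of the vector $(\be_1,\dots,\be_n)$.

\medskip\noindent{\bf Step 3.} \emph{The estimate.}
Let $\chi(F)$ be large and $\tilde s\in\tilde\bS(F)$. By Step~1, $\bR(\tilde s)=0$. Thus every $v\in V_j$ has $\brho(v,v_j)=0$, and so $\rho(v,v_j)\leq\eta(F)$. Lemma~\ref{cells} now gives
$$
d_\square(\bGamma_s(F),\bW_{\tilde s}(F))\leq\sqrt{\eta(F)}+\norm{\bar E-\bW_{\tilde s}(F)}_\infty,
$$
and $\bar E\approx\bW$ by construction. The right side is therefore $o(1)$ in an asymptotic class and $O(\chi(F)^{-1/4})$ in a CDM-class, uniformly in $\tilde s$. In the latter case, structures with bounded $\chi(F)$ are covered by enlarging $M$, since the left side is at most $1$.
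\end{proof}

\begin{corollary}\label{accumul}
Under the hypotheses of Theorem~\ref{reg-asymp}, the graphs $\bGamma_s(F)$ have finitely many accumulation points in the space of graphons as $\chi(F)\to\infty$, and each is represented by a stepfunction.
\end{corollary}

\begin{proof}
Write $U_i=\bU_{i,\tilde s}(F)$. The value $w_{ij}$ of $\bW$ on $U_i\times V_j$ does not depend on $F$ or $\tilde s$. By Lemma~\ref{average}, there are definable functions with
\begin{equation}\label{widths}
|U_i|/|U|\approx\ba_i(\tilde s),\qquad|V_j|/|V|\approx\bb_j(\tilde s).
\end{equation}
Take a convergent sequence of realisations with $\chi(F)\to\infty$, and lift each parameter to $\tilde\bS$. Along a subsequence, the vector of all the $\ba_i(\tilde s)$ and $\bb_j(\tilde s)$ is constant, say $(a_i,b_j)$. If the vertices are ordered by steps, $\bW_{\tilde s}(F)$ then converges in $L^1$ to the stepfunction with widths $a_i$, $b_j$ and values $w_{ij}$. By Theorem~\ref{reg-asymp}, the graphs have the same limit. Only finitely many vectors $(a_i,b_j)$ can occur.
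\end{proof}

If $\chi(F)=|F|$, or if $\cC$ is a CDM-class, a bound on $\chi(F)$ bounds the size of $\bGamma_s(F)$. In these cases the corollary accounts for every accumulation point of the set of all realisations. In general, Definition~\ref{asymp} says nothing about structures with bounded $\chi$.

\section{Finite fields and fields with powers of Frobenius}

By \cite{CDM}, the finite fields form a CDM-class relative to $\chi(\F_q)=q$, so Theorem~\ref{reg-cdm} applies to them in every characteristic. By \cite{RT}, the difference fields $(\bar\F_q,x\mapsto x^q)$ satisfy the same estimates with $\chi=q$, once $q$ is large in terms of the definable set. The proof above uses \eqref{count} only for large $\chi$, so it gives the error $O(q^{-1/4})$ there too, for all large $q$.

\begin{remark}
Tao's original formulation \cite[Lemma~5]{tao} follows. Let $q$ be large. By \eqref{widths}, a step with $\ba_i(\tilde s)=0$ or $\bb_j(\tilde s)=0$ has density $O(q^{-1/2})$, while the other steps have density bounded away from zero. On each side, merge the former steps into the first of the latter. This is a definable operation, and it changes $\bW$ on a set of density $O(q^{-1/2})$. For every remaining pair of steps and all $A\subseteq U_i$, $B\subseteq V_j$, Theorem~\ref{reg-cdm} gives
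$$
\bigl||E\cap(A\times B)|-w_{ij}|A||B|\bigr|=O(q^{-1/4})\,|U_i||V_j|.
$$
Taking $A=U_i$ and $B=V_j$ shows that $w_{ij}$ may be replaced by the edge density of the pair. The constants are uniform over formulae of bounded length, as there are only finitely many of these up to renaming variables.
\end{remark}

\begin{example}
We follow the construction for large $q$ in two graphs considered in \cite{DT}.
\begin{enumerate}
\item Let $q$ be odd, and join $u,v\in\F_q$ when $u+v$ is a square. Then $K(v,w)=1/4+O(1/q)$ for $v\neq w$, so $\brho=0$. There is a single non-empty cell, and $\bW=1/2$.
\item Let $3\mid q-1$, and join $u,v\in\F_q^\times$ when $uv$ is a cube. Then $\rho(v,v')$ is $0$ if $v/v'$ is a cube and $2/9$ otherwise. The non-empty cells are the three cosets of the cubes, and the parameter $\tilde s$ lists representatives for them.
\end{enumerate}
\end{example}

\end{document}
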